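# A locally free Caldero–Chapoton formula at non-acyclic seeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiß, Leclerc and Schröer proposed to compute skew-symmetrizable cluster variables from Euler characteristics of Grassmannians of locally free submodules. We ask whether such a formula exists when the initial seed is not acyclic. For the minimal symmetrizer the answer is no: we exhibit a cluster variable of affine type whose $F$-polynomial does not come from any module. For large symmetrizers the answer is yes, for each cluster monomial, whenever the exchange matrix has a cyclic unfolding. This includes every seed of every mutation-acyclic cluster algebra and every strongly primitive matrix. The proof compares jet schemes of quiver Grassmannians over $\mathbb C[[t]]$ with Fei's monodromy characters.

## 1. Introduction

Caldero and Chapoton [CC06] expressed the cluster variables of Dynkin quivers through Euler characteristics of quiver Grassmannians. Derksen, Weyman and Zelevinsky [DWZ08, DWZ10] extended this to every seed of every skew-symmetric cluster algebra. For a skew-symmetrizable matrix, Geiß, Leclerc and Schröer (GLS) [GLS17] attach a nilpotent loop to each vertex, of order prescribed by a symmetrizer, and count only locally free submodules. They proved the resulting formula for acyclic seeds of finite type [GLS18]. Mou [Mou] proved it in rank two, and Mou and Su [MS24] for acyclic seeds of affine type. Labardini-Fragoso and Mou [LM23] obtained a version at non-acyclic seeds for a class of orbifolds.

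Other approaches use group actions [Dem11] or species over fields that are not algebraically closed [Rup15, LZ16]. The closest to this paper is that of Fei [Fei26]. He passes to species with potentials over $\mathbb C((t))$, replaces the Euler characteristic by a trace of monodromy, and constructs cluster characters and bases in this way.

We return to ordinary Euler characteristics of complex varieties and consider the following problem.

> Given an arbitrary initial seed, is the $F$-polynomial of a cluster monomial the locally free $F$-polynomial of a module over the corresponding quiver with loops?

We answer it for all matrices with a cyclic unfolding. The answer depends on the symmetrizer.

### 1.1. Conventions

We write $[a]_+=\max(a,0)$, and $\chi$ denotes the Euler characteristic of a complex constructible set. An *exchange matrix* is an integer $n\times n$ matrix $B$ together with a *symmetrizer* $D=\operatorname{diag}(d_1,\dots,d_n)$, $d_i\in\mathbb Z_{>0}$, such that $DB$ is skew-symmetric. It is *strongly primitive* if the $d_i$ are pairwise coprime [LZ16].

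We follow [FZ07] for cluster algebras, and write $F_X$ for the $F$-polynomial of a cluster monomial $X$ with respect to the initial matrix $B$. A positive entry $b_{ij}$ corresponds to arrows $j\to i$.

### 1.2. Locally free $F$-polynomials

Put $\delta_{ij}=\gcd(d_i,d_j)$. Consider the quiver with vertices $1,\dots,n$, a loop $\varepsilon_i$ at each vertex, and $\gcd(b_{ij},b_{ji})$ arrows $\alpha\colon j\to i$ whenever $b_{ij}>0$. For $m\ge1$ let $H_m$ be its complex path algebra modulo
$$
\varepsilon_i^{md_i}=0,\qquad \varepsilon_i^{d_i/\delta_{ij}}\alpha=\zeta_\alpha\,\alpha\,\varepsilon_j^{d_j/\delta_{ij}}. \tag{1.1}
$$
Here $\zeta_\alpha$ is a $\delta_{ij}$-th root of unity, specified in Section 4.1. In the strongly primitive case $\zeta_\alpha=1$. If $B$ is acyclic and all $\zeta_\alpha=1$, then $H_m$ is the GLS algebra with symmetrizer $mD$.

A finite-dimensional $H_m$-module $N$ is *locally free* of rank $e\in\mathbb N^n$ if each $N_i$ is free of rank $e_i$ over $\mathbb C[\varepsilon_i]/(\varepsilon_i^{md_i})$. Let $\operatorname{Gr}^{\rm lf}_e(N)$ be the variety of locally free submodules of rank $e$, and set
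$$
F^{\rm lf}_N=\sum_e\chi\big(\operatorname{Gr}^{\rm lf}_e(N)\big)\,y^e .
$$

### 1.3. Large symmetrizers

Cyclic unfoldings are defined in Section 2.3. Every strongly primitive matrix has one, and so does every matrix that is mutation equivalent to an acyclic one.

**Theorem 1.1** (Theorem 4.2). *Suppose that $(B,D)$ has a cyclic unfolding. There is a Jacobian algebra over $\mathbb C((t))$ and, for each cluster monomial $X$, a module $M_X$ over it with the following property. For every lattice $\widehat M$ in $M_X$ and all sufficiently large $m$, the locally free $H_m$-module $\widehat M/t^m\widehat M$ satisfies*
$$
F_X=F^{\rm lf}_{\widehat M/t^m\widehat M}.
$$

### 1.4. The minimal symmetrizer

Enlarging the symmetrizer cannot be avoided.

**Theorem 1.2** (Theorem 4.4). *Let*
$$
B=\begin{pmatrix}0&-2&2\\2&0&-2\\-1&1&0\end{pmatrix},\qquad D=\operatorname{diag}(1,1,2). \tag{1.2}
$$
*There is a cluster variable $X$ such that $F_X$ is the locally free $F$-polynomial of some $H_m$-module if and only if $m\ge2$.*

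The case $m=1$ excludes all modules, so no choice of potential or of further relations repairs the formula for the minimal symmetrizer.

### 1.5. Method and scope

Theorem 1.1 has two ingredients. The first expresses $F_X$ through traces of monodromy. Characters of this kind are due to Fei [Fei26], and we claim no novelty for Section 3, which proves the version we need by running the argument of [DWZ10] equivariantly.

The second ingredient recovers these traces from jet schemes, although the Grassmannians may be singular. It combines the trace formula of Nicaise and Sebag [NS07, Nic11] with a computation on a resolution in the manner of Denef and Loeser [DL02].

Theorem 1.1 falls short of a categorification by a single finite-dimensional algebra in two respects. Our bound on $m$ depends on $X$ and on the lattice, and we do not prove that the modules $\widehat M/t^m\widehat M$ are $\tau$-rigid.

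## 2. Preliminaries

### 2.1. Local algebra

Set
$$
\mathcal O=\mathbb C[[t]],\quad K=\mathbb C((t)),\quad \mathcal O_i=\mathbb C[[t^{1/d_i}]],\quad K_i=\mathbb C((t^{1/d_i})).
$$
Let $L$ be the field of Puiseux series. It is an algebraic closure of $K$. The automorphism $\sigma(t^{1/d})=e^{2\pi\sqrt{-1}/d}\,t^{1/d}$ generates $\operatorname{Gal}(L/K)$ topologically.

A *rational structure* on a finite-dimensional $L$-vector space is a $\sigma$-semilinear bijection, also written $\sigma$, whose fixed vectors span the space. By Galois descent, taking fixed vectors is an exact equivalence with $K$-vector spaces.

### 2.2. Traces of monodromy

For a separated $K$-scheme $Z$ of finite type put
$$
\chi_\sigma(Z)=\sum_q(-1)^q\operatorname{tr}\big(\sigma\mid H^q_c(Z_L,\mathbb Q_\ell)\big).
$$
This function is additive and multiplicative. It vanishes if $Z_L$ is a disjoint union of open subschemes which $\sigma$ permutes without fixing any.

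A *weak Néron model* is a smooth separated $\mathcal O$-scheme $\mathcal P$ of finite type such that $\mathcal P_K$ is proper and $\mathcal P(\mathcal O)=\mathcal P(K)$. We denote its special fibre by $\mathcal P_0$.

**Theorem 2.1** ([NS07], [Nic11, Section 6]). *Every weak Néron model satisfies $\chi_\sigma(\mathcal P_K)=\chi(\mathcal P_0)$.*

**Lemma 2.2.** *Let $\mathcal E$ be a vector bundle of rank $\rho$ on $Z\otimes_KK_i$. Let $G\to Z$ be the Weil restriction of its Grassmann bundle of $e$-planes. Then $\chi_\sigma(G)=\binom\rho e\chi_\sigma(Z)$.*

*Proof.* After stratifying $Z$ we may assume that $\mathcal E$ is trivial, and then that $Z=\operatorname{Spec}K$. Let $V$ be the cohomology of $\operatorname{Gr}(e,\rho)$, which lies in even degrees. Then $\sigma$ acts on $H^*(G_L)=V^{\otimes d_i}$ by permuting the factors cyclically. The trace is $\dim V=\binom\rho e$. ∎

### 2.3. Cyclic unfoldings

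Let $Q$ be a finite quiver without loops and $2$-cycles, and put
$$
\bar b_{ac}=\#\{c\to a\}-\#\{a\to c\}.
$$
Let $\sigma$ be a permutation of the vertices preserving this matrix, with orbits $I_1,\dots,I_n$ of sizes $d_1,\dots,d_n$. We call $(Q,\sigma)$ *admissible* if no arrow joins two vertices of one orbit, and all arrows between two given orbits point in the same direction. Its *folded matrix* is
$$
b_{ij}=\sum_{c\in I_j}\bar b_{ac}\qquad(a\in I_i).
$$

If $(Q,\sigma)$ is admissible, the mutations at the vertices of $I_k$ commute. Their composite, the *orbit mutation*, reverses the arrows at $I_k$ and replaces each remaining entry by
$$
\bar b_{ac}+\sum_{p\in I_k}\big([\bar b_{ap}]_+[\bar b_{pc}]_+-[-\bar b_{ap}]_+[-\bar b_{pc}]_+\big). \tag{2.1}
$$
The result is $\sigma$-invariant, has no arrows inside an orbit, and folds to $\mu_k(B)$. We call $(Q,\sigma)$ a *cyclic unfolding* of $(B,D)$ if it folds to $B$ and stays admissible under all sequences of orbit mutations.

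**Lemma 2.3.** *A cyclic unfolding exists if $(B,D)$ is strongly primitive, or if $B$ is mutation equivalent to an acyclic matrix.*

*Proof.* In the first case $d_j$ divides $b_{ij}$. Put $\bar b_{ac}=b_{ij}/d_j$ for $a\in I_i$ and $c\in I_j$. This matrix is constant on each block $I_i\times I_j$, and (2.1) preserves that property.

The second case goes back to Demonet [Dem11]; we include a short argument. We may assume that $B$ is acyclic. Take the unfolded quiver of [Pfe23, Section 3.2]. It has $I_i=\{i\}\times\mathbb Z/d_i$, and $\gcd(b_{ij},b_{ji})$ arrows $(j,s)\to(i,r)$ whenever $b_{ij}>0$ and $r\equiv s\pmod{\delta_{ij}}$. It is acyclic and admissible.

Seven [Sev15, Section 1] assigns a sign to each edge of any mutation of an acyclic quiver. The sign is determined by the signs of the $c$-vectors at the source and the target. He proves that each chordless oriented cycle has exactly one positive edge.

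Suppose that a sequence of orbit mutations first loses admissibility by producing arrows in both directions between $I_i$ and $I_j$. By $\sigma$-invariance, the full subquiver on $I_i\cup I_j$ has no sink. It therefore contains a chordless oriented cycle, of length $2l\ge4$. Signs of $c$-vectors are constant on orbits, so this cycle has $0$, $l$ or $2l$ positive edges. This is a contradiction. ∎

## 3. Rational representations of quivers with potentials

Fix a cyclic unfolding $(Q,\sigma)$ of $(B,D)$. Lift $\sigma$ to the arrows so that each orbit of arrows between $I_i$ and $I_j$ has $\operatorname{lcm}(d_i,d_j)$ elements. Extend it semilinearly to the completed path algebra over $L$.

A quiver with potential $(A,W)$ over $L$ is *rational* if its arrow span $A$ has a rational structure covering $\sigma$ on the vertices, and $W$ is $\sigma$-invariant up to cyclic equivalence. A decorated representation $\mathcal M=(M,V)$ is *rational* if $M$ and $V$ have compatible rational structures. All representations in this section are finite-dimensional and nilpotent.

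### 3.1. Mutation

**Lemma 3.1.** *The quiver $Q$ has a non-degenerate rational potential.*

*Proof.* By [DWZ08, Corollary 7.4], a potential is non-degenerate if it avoids the zeros of countably many non-zero polynomials in its coefficients. Write these polynomials with respect to a $\sigma$-fixed basis in each degree. Their coefficients generate a countable subfield of $L$. Choose the coordinates of $W$ in $K$, algebraically independent over that subfield. ∎

**Lemma 3.2.** *For a rational quiver with potential, the splitting into trivial and reduced parts of [DWZ08, Theorem 4.6] can be chosen $\sigma$-equivariant.*

*Proof.* The span $A_{\rm triv}$ of the cyclic derivatives of the quadratic part $W^{(2)}$ is $\sigma$-stable. It has a $\sigma$-stable bimodule complement $A_{\rm red}$, because $\prod_iK_i$ is a separable $K$-algebra.

Let $q\ge3$. Suppose that the terms of $W$ of degrees $3,\dots,q-1$ involve only $A_{\rm red}$. Let $U$ be the sum of the terms of degree $q$ that involve $A_{\rm triv}$.

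Differentiate $W^{(2)}$ along bimodule maps $\psi\colon A_{\rm triv}\to A^{q-1}$. This defines an equivariant surjection onto the span of the cyclic words of degree $q$ that involve $A_{\rm triv}$. Hence some $\sigma$-invariant $\psi$ maps to $-U$.

The substitution $a\mapsto a+\psi(a)$ on $A_{\rm triv}$ removes $U$ and otherwise changes $W$ only in degrees greater than $q$. These substitutions converge to the required right-equivalence. ∎

Fix $W$ as in Lemma 3.1. At a vertex $a$, a decorated representation gives maps
$$
M_{\rm in}\xrightarrow{\alpha_a}M_a\xrightarrow{\beta_a}M_{\rm out}\xrightarrow{\gamma_a}M_{\rm in},
$$
where $\gamma_a$ is formed from second derivatives of $W$. Put
$$
h_a=-\dim\ker\beta_a,\qquad g_a=\dim\ker\gamma_a-\dim M_a+\dim V_a .
$$

The premutation at $a$ [DWZ08, Section 10] lets the composite arrows act by $\beta_a\alpha_a$. It replaces $M_a$ by a space $M'_a$ with maps $M_{\rm out}\xrightarrow{\alpha'_a}M'_a\xrightarrow{\beta'_a}M_{\rm in}$ such that
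$$
\ker\alpha'_a=\operatorname{im}\beta_a,\qquad \operatorname{im}\beta'_a=\ker\alpha_a,\qquad \beta'_a\alpha'_a=-\gamma_a. \tag{3.1}
$$
Mutation is premutation followed by reduction. It is an involution on right-equivalence classes [DWZ08, Theorem 10.13]. By [DWZ10, Theorem 7.1] it preserves
$$
E(\mathcal M)=\dim\operatorname{End}(M)+\sum_ag_a\dim M_a .
$$

No path of length one or two joins two vertices of $I_k$. We may therefore premutate at all vertices of $I_k$ simultaneously and reduce once at the end. Up to right-equivalence this is the composite of the individual mutations, since the trivial summands split off along the way do not meet $I_k$.

The premutation of $(A,W)$ is canonical. That of $\mathcal M$ involves only choices of linear splittings, which can be made equivariantly. Together with Lemma 3.2, this shows that orbit mutation takes rational representations to rational representations.

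For rational $\mathcal M$, the numbers $g_a$ and $h_a$ are constant on each orbit $I_i$, and we denote them by $g_i$ and $h_i$. Primes refer to the orbit mutation at $k$. Applying [DWZ10, Lemma 5.2] at each vertex of $I_k$ and using admissibility gives
$$
g_k=h_k-h'_k,\qquad g'_k=-g_k,\qquad g'_j=g_j+[b_{jk}]_+g_k-b_{jk}h_k\quad(j\ne k). \tag{3.2}
$$

### 3.2. Monodromy characters

Let $\mathcal M$ be rational and $e\in\mathbb N^n$. The submodules of dimension $e_i$ at every vertex of $I_i$ form a projective $K$-scheme $\operatorname{Gr}_e(M)$. Put
$$
F^\sigma_M=\sum_e\chi_\sigma(\operatorname{Gr}_e(M))\,y^e.
$$

**Proposition 3.3.** *Put $y'_k=y_k^{-1}$ and $y'_j=y_jy_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}$ for $j\ne k$. Then*
$$
(1+y_k)^{h_k}F^\sigma_M(y)=(1+y'_k)^{h'_k}F^\sigma_{M'}(y').
$$

*Proof.* Reduction does not change the submodules, so we may take $M'$ to be the premutation. Fix $e_j$ for $j\ne k$.

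Let $Z$ be the $K$-variety of tuples of subspaces $(U_c)_{c\notin I_k}$ of these dimensions which are stable under the arrows not meeting $I_k$ and under all $\beta_a\alpha_a$ with $a\in I_k$. Such tuples are also stable under each $\gamma_a$. By (3.1), the representations $M$ and $M'$ therefore give the same $Z$. At each $a\in I_k$ we have
$$
p:=\dim U_{\rm in}=\sum_j[b_{kj}]_+e_j,\qquad q:=\dim U_{\rm out}=\sum_j[-b_{kj}]_+e_j .
$$

Extending a point of $Z$ to a submodule of $M$ means choosing, for each $a\in I_k$, a subspace
$$
\alpha_a(U_{\rm in})\subseteq U_a\subseteq\beta_a^{-1}(U_{\rm out}).
$$
Stratify $Z_L$ by the dimensions $(r_a,s_a)_{a\in I_k}$ of the outer terms. By semicontinuity, the strata in one $\sigma$-orbit are open and closed in their union. So only the strata $Z_{r,s}$ with $r_a=r$ and $s_a=s$ for all $a$ contribute to $\chi_\sigma$.

Set $C=\chi_\sigma(Z_{r,s})\prod_{j\ne k}y_j^{e_j}$. By Lemma 2.2, the stratum $Z_{r,s}$ contributes
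$$
C\,y_k^r(1+y_k)^{h_k+s-r} \tag{3.3}
$$
to the left-hand side.

By (3.1), the corresponding dimensions for $M'$ are $r'=q-s-h_k$ and $s'=p-r-h'_k$. The contribution to the right-hand side is thus
$$
C\,y_k^p(1+y_k)^{q-p}\,y_k^{-r'}(1+y_k^{-1})^{h'_k+s'-r'},
$$
which equals (3.3). ∎

**Proposition 3.4.** *For each cluster monomial $X$ there is a rational representation $M_X$ of $(Q,W)$ with $F_X=F^\sigma_{M_X}$.*

*Proof.* Choose a mutation sequence leading to a seed in which $X$ has exponent vector $v\in\mathbb N^n$. At the end of the corresponding sequence of orbit mutations, take the decorated representation $(0,V)$ with $\dim V_a=v_i$ for $a\in I_i$. Mutating back over $L$ gives a decorated representation $\mathcal M$ of $(Q,W)$. All representations along the way have $E=0$.

*Descent.* Consider any $(M,V)$ with $E=0$. Work modulo a high power of the arrow ideal of the Jacobian algebra, and take a minimal injective copresentation
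$$
0\to M\to J_0\xrightarrow{f}J_1 .
$$
For each $a$, add to $J_1$ a further $\dim V_a$ copies of the indecomposable injective at $a$. That injective then occurs $-h_a$ times in $J_0$ and $g_a-h_a$ times in $J_1$ [DWZ10, Section 10].

By injectivity, the normal space in $\operatorname{Hom}(J_0,J_1)$ to the $\operatorname{Aut}J_0\times\operatorname{Aut}J_1$-orbit of $f$ is
$$
\operatorname{coker}\big(\operatorname{Hom}(M,J_0)\to\operatorname{Hom}(M,J_1)\big).
$$
Its dimension is $E=0$, so the orbit is open. Since $f$ is a radical morphism, $J_0$ and $J_1$ have no common summand. Hence $h_a=\min(0,g_a)$.

By [DWZ10, Lemma 5.2], the $g$-vectors along our sequence therefore transform by a rule that involves only the quivers. So they are all $\sigma$-invariant. It follows that the modules $J_0,J_1$ attached to $\mathcal M$ have rational structures. The $K$-points of $\operatorname{Hom}(J_0,J_1)$ are Zariski dense, so the open orbit contains one. Its kernel makes $M$ rational. The decoration then has $\sigma$-invariant dimensions, so $\mathcal M$ is rational.

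*Comparison.* Extend $B$ by principal coefficients, and put $\hat y_j=\prod_ix_i^{b_{ij}}$. Extend $g$ by frozen coordinates that transform according to (3.2) and vanish at the final seed. The $\hat y_j$ mutate like the $y_j$ in Proposition 3.3, so
$$
F^\sigma_{M'}(\hat y')=F^\sigma_M(\hat y)(1+\hat y_k)^{g_k}\hat y_k^{h'_k}.
$$
Combine this with (3.2) and the exchange relation
$$
x'_k=x_k^{-1}(1+\hat y_k)\prod_ix_i^{[-b_{ik}]_+}.
$$
We obtain $x'^{g'}F^\sigma_{M'}(\hat y')=x^gF^\sigma_M(\hat y)$.

At the final seed this expression is $X$. Setting the initial cluster variables equal to $1$ shows that $F_X$ and $F^\sigma_M$ differ by a Laurent monomial factor. The polynomial $F^\sigma_M$ has constant term $1$, and $F_X$ is a polynomial divisible by no $y_j$ [FZ07, Proposition 5.2]. The factor is therefore $1$. ∎

## 4. Locally free Grassmannians

### 4.1. Lattices

The passage between modules with loops and species through an order over $\mathcal O$ is taken from [GLS20]. Choose a vertex $a_i\in I_i$, with idempotent $1_{a_i}$, and put
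$$
\varepsilon_i=\sum_{r=0}^{d_i-1}\sigma^r\big(t^{1/d_i}1_{a_i}\big).
$$

If $b_{ij}>0$, there are $d_ib_{ij}/\operatorname{lcm}(d_i,d_j)=\gcd(b_{ij},b_{ji})$ orbits of arrows from $I_j$ to $I_i$. Let $\alpha$ be the sum of the arrows in one of them. If this orbit contains an arrow $\sigma^sa_j\to\sigma^ra_i$, then $\alpha$ satisfies the second relation of (1.1) with
$$
\zeta_\alpha=e^{2\pi\sqrt{-1}(r-s)/\delta_{ij}}.
$$
These are the roots of unity used to define $H_m$.

The orbit idempotents, the $\varepsilon_i$ and the $\alpha$ generate the $K$-algebra $(LQ)^\sigma$, since $K_iK_j$ has degree $\operatorname{lcm}(d_i,d_j)$ over $K$. Moreover, $t=\sum_i\varepsilon_i^{d_i}$.

A *lattice* in a rational representation $M$ is a finitely generated $\mathcal O$-submodule $\widehat M\subset M^\sigma$ that spans $M^\sigma$ and is stable under these generators. Lattices exist because $M$ is nilpotent. Each $\widehat M_i$ is free over $\mathcal O_i$, so $\widehat M/t^m\widehat M$ is a locally free $H_m$-module.

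### 4.2. Euler characteristics of jet schemes

For an $\mathcal O$-scheme $\mathcal G$ of finite type, we regard $\mathcal G(\mathcal O/t^m)$ as a complex variety.

**Proposition 4.1.** *Let $\mathcal G$ be any closed subscheme of an integral weak Néron model $\mathcal P$. For all sufficiently large $m$,*
$$
\chi\big(\mathcal G(\mathcal O/t^m)\big)=\chi_\sigma(\mathcal G_K).
$$

*Proof.* For a smooth $\mathcal O$-scheme, the truncation maps between jet schemes have affine spaces as fibres. Hence a *cylinder* of $\mathcal O$-points, meaning the preimage of a constructible set of jets, has a well-defined Euler characteristic.

Let $\mathcal I$ be the ideal of $\mathcal G$. If $\mathcal I=0$, the claim is Theorem 2.1, so assume $\mathcal I\ne0$. Consider the cylinders
$$
A_j=\{x\in\mathcal P(\mathcal O)\mid\operatorname{ord}_x\mathcal I=j\}.
$$
Then
$$
\chi\big(\mathcal G(\mathcal O/t^m)\big)=\chi(\mathcal P_0)-\sum_{j<m}\chi(A_j). \tag{4.1}
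$$

By [Hir64] there is a projective morphism $\pi\colon\mathcal Y\to\mathcal P$ with $\mathcal Y$ regular, which is an isomorphism outside the zero set of $t\mathcal I$, such that $t\mathcal I\mathcal O_{\mathcal Y}$ defines a divisor with simple normal crossings. Let $E_1,\dots,E_s$ be the components of this divisor that are not contained in the special fibre. The ideal $\mathcal I$ has multiplicity $N_l\ge1$ along $E_l$.

Let $\mathcal Y^\circ$ be the locus where $\mathcal Y$ is smooth over $\mathcal O$. Sections of a regular $\mathcal O$-scheme lie in its smooth locus, and $\pi$ is proper. Thus $\mathcal Y^\circ$ is a weak Néron model. Local equations of the $E_l$ are part of an étale coordinate system on $\mathcal Y^\circ$ over $\mathcal O$. So each intersection $\mathcal Y^\circ\cap\bigcap_{l\in J}E_l$ is also a weak Néron model.

Put $Y=\mathcal Y^\circ_0\setminus\bigcup_lE_l$. Theorem 2.1 and inclusion–exclusion give
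$$
\chi(Y)=\chi_\sigma\Big(\mathcal Y_K\setminus\bigcup_lE_l\Big)=\chi_\sigma(\mathcal P_K\setminus\mathcal G_K). \tag{4.2}
$$

The map $\pi$ induces a bijection from the cylinder $\widetilde A_j=\pi^{-1}(A_j)\subset\mathcal Y^\circ(\mathcal O)$ onto $A_j$. Partition $\widetilde A_j$ according to the connected component $S$ of $\mathcal Y^\circ_0$ that a section meets, and its contact orders $\kappa_l$ with the $E_l$. If $N_S$ is the multiplicity of $\mathcal I$ along $S$, then
$$
j=N_S+\sum_l\kappa_lN_l .
$$
There are thus finitely many pieces. The order of the Jacobian of $\pi$ is constant and finite on each piece, because the Jacobian divisor is supported on the $E_l$ and the special fibre.

We apply the change of variables theorem ([DL99, Lemma 3.4]; see [Loo02] for schemes over $\mathcal O$). It states that, on jets of sufficiently high order, each piece maps to its image as a piecewise trivial fibration in affine spaces. Therefore $\chi(A_j)=\chi(\widetilde A_j)$.

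In the étale coordinates above, the jets of one piece that pass through a given point of $S$ form the product of an affine space with
$$
(\mathbb C^\times)^{\#\{l\,\mid\,\kappa_l>0\}}.
$$
Only the pieces with all $\kappa_l=0$ contribute to the Euler characteristic. Hence
$$
\chi(A_j)=\sum_{S:\,N_S=j}\chi(S\cap Y).
$$

For $m>\max_SN_S$, the sum in (4.1) is therefore $\chi(Y)$. By (4.2) and Theorem 2.1, the right-hand side of (4.1) equals $\chi_\sigma(\mathcal G_K)$. ∎

### 4.3. The formula for large symmetrizers

**Theorem 4.2.** *Let $\widehat M$ be a lattice in a rational representation $M$. Then $F^{\rm lf}_{\widehat M/t^m\widehat M}=F^\sigma_M$ for all sufficiently large $m$. In particular, if $M=M_X$ for a cluster monomial $X$, then*
$$
F_X=\sum_e\chi\big(\operatorname{Gr}^{\rm lf}_e(\widehat M/t^m\widehat M)\big)\,y^e\qquad(m\gg0).
$$

*Proof.* Fix $e$ with $0\le e_i\le\operatorname{rk}\widehat M_i$, and put
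$$
\mathcal P=\prod_i\operatorname{Res}_{\mathcal O_i/\mathcal O}\operatorname{Gr}(e_i,\widehat M_i).
$$
This scheme is smooth and quasi-projective over $\mathcal O$. Its generic fibre becomes a product of Grassmannians over $L$, so $\mathcal P$ is integral and $\mathcal P_K$ is proper. A $K_i$-subspace of $M^\sigma_i$ meets $\widehat M_i$ in a direct summand, so $\mathcal P(\mathcal O)=\mathcal P(K)$. Thus $\mathcal P$ is a weak Néron model.

The conditions $\alpha(U_j)\subseteq U_i$ define a closed subscheme $\mathcal G\subseteq\mathcal P$ with $\mathcal G_K=\operatorname{Gr}_e(M)$. The rings $\mathcal O_i/t^m$ are self-injective, so free submodules over them are direct summands. Hence
$$
\mathcal G(\mathcal O/t^m)=\operatorname{Gr}^{\rm lf}_e(\widehat M/t^m\widehat M).
$$
Apply Proposition 4.1 to each of the finitely many $e$, and then Proposition 3.4. ∎

**Remark 4.3.** Suppose that the Jacobian algebra of $(Q,W)$ is finite-dimensional. The generators of Section 4.1 then generate an $\mathcal O$-order $\Lambda$ in its fixed subalgebra. All modules in Theorem 4.2 are modules over the finite-dimensional complex algebras $\Lambda/t^m\Lambda$, and $\Lambda$ does not depend on $X$.

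### 4.4. The obstruction for the minimal symmetrizer

Let $(B,D)$ be as in (1.2). It is strongly primitive, and $\mu_3(B)$ is acyclic of affine type. Apart from the loops, the quiver of $H_m$ has arrows
$$
a,a'\colon1\to2,\qquad b\colon2\to3,\qquad c\colon3\to1 .
$$

Mutating successively at $3,1,2$ produces the $F$-polynomials
$$
u=1+y_3,\qquad 1+y_1u,\qquad u+y_2y_3 .
$$
One further mutation at $3$ produces a cluster variable $X$ with
$$
\begin{aligned}
F_X&=\frac{y_2^2y_3(1+y_1u)^2+(u+y_2y_3)^2}{u}\\
&=1+y_3\big(1+2y_2+y_2^2+2y_1y_2^2+y_1^2y_2^2\big)+y_1^2y_2^2y_3^2 .
\end{aligned} \tag{4.3}
$$
The monomial $y_1y_2y_3$ does not occur.

**Theorem 4.4.** *There is a locally free $H_m$-module $N$ with $F^{\rm lf}_N=F_X$ if and only if $m\ge2$.*

*Proof.* Let $m=1$ and suppose that $N$ exists. The highest term of (4.3) shows that $N$ has rank $(2,2,2)$. So $N_1$ and $N_2$ are planes, and $N_3$ is free of rank two over $\mathbb C[\varepsilon]/(\varepsilon^2)$.

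The coefficient of $y_2$ in $F^{\rm lf}_N$ is $\dim\ker b$, and the coefficient of $y_1y_2^2y_3^2$ is $\dim\operatorname{coker}c$. Both vanish, so $b$ is injective and $c$ is surjective.

The coefficient of $y_2^2y_3$ is non-zero. Hence there is a free submodule $S\subset N_3$ of rank one with $b(N_2)\subseteq S\subseteq\ker c$. Comparing dimensions gives $b(N_2)=S=\ker c$. Choose a basis $w,w'$ of the module $N_3$ such that $w$ generates $S$.

Consider the projection from $\operatorname{Gr}^{\rm lf}_{(1,1,1)}(N)$ to
$$
T=\{(U_1,U_2)\in\mathbb P(N_1)\times\mathbb P(N_2)\mid aU_1+a'U_1\subseteq U_2\}.
$$
Its fibre consists of the free submodules $U_3$ of rank one with $bU_2\subseteq U_3\subseteq c^{-1}(U_1)$. Such a $U_3$ meets $S$ non-trivially, so it is generated by $w+\lambda\varepsilon w'$ for a unique $\lambda\in\mathbb C$. Both inclusions are homogeneous linear conditions on $\lambda$. Every fibre is therefore a point or an affine line, and the coefficient of $y_1y_2y_3$ equals $\chi(T)$.

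Now project $T$ to $\mathbb P(N_1)$. The fibre over $[v]$ is empty, a point or $\mathbb P^1$, according as $av,a'v$ span a space of dimension $2$, $1$ or $0$. Thus
$$
\chi(T)=\chi\{[v]\mid\det(av,a'v)=0\}+\dim(\ker a\cap\ker a').
$$
The zero set of a complex binary quadratic form is either $\mathbb P^1$ or a non-empty finite set. Hence $\chi(T)\ge1$, contradicting (4.3).

Now let $m\ge2$. Put $s=t^{1/2}$ and $R=\mathbb C[s]/(s^{2m})$. Let $N_1=N_2=R$, regarded as free modules of rank two over $\mathcal O/t^m$, and let $N_3=R\oplus R$. Let $a$ be the identity and $a'$ multiplication by $s$. Let $b$ be the inclusion of the first summand and $c$ the projection onto the second.

A locally free submodule $U$ with $e_3=0$ is zero, and one with $e_3=2$ is all of $N$. For $e_3=1$, scaling the second summand of $N_3$ defines a $\mathbb C^\times$-action on each Grassmannian, and we compute $\chi$ on the fixed locus. There $U_3$ is one of the two summands. The second is impossible, since it would force $U_1=N_1$, then $U_2=N_2$, and then $b(N_2)\subseteq U_3$.

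So we are counting pairs of free submodules with $U_1+sU_1\subseteq U_2$. In ranks
$$
(0,0),\ (0,1),\ (0,2),\ (1,2),\ (2,2)
$$
the Euler characteristics are $1,2,1,2,1$. There are no pairs with $e_1>e_2$. A pair of rank $(1,1)$ would give $z\in\mathcal O/t^m$ with $z^2=t$, and no such $z$ exists for $m\ge2$. Hence $F^{\rm lf}_N=F_X$. ∎
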